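\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Monotonicity for Macdonald Polynomials]
{Monotonicity of the Coefficients of Macdonald Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that for $0<t\leq q<1$ the monomial coefficients of every Macdonald polynomial, of straight or skew shape, decrease along the dominance order. The statement fails for all other $q,t\in(0,1)$. It is obtained by duality from an explicit Pieri formula for the product of a Macdonald polynomial and a two-column Schur function, in which each coefficient is a weighted sum of squares. As consequences, the coefficients of the Jack polynomials with parameter $\alpha\leq 1$ are monotone, and the skew Macdonald polynomials in two variables are Schur positive for $t\leq q$.
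\end{abstract}

\maketitle

\section{Introduction}\label{sec1}
A classical property of the Schur function $s_\lambda=\sum_\mu K_{\lambda\mu}m_\mu$ is that its coefficients are monotone: $K_{\lambda\mu}\geq K_{\lambda\kappa}$ whenever $\mu\leq\kappa$ in the dominance order (see e.g. \cite{whi}). For the Macdonald polynomials $P_\lambda(z;q,t)$ with $0<q,t<1$, the tableau formulas of \cite{mac,hhl} show that the monomial coefficients are nonnegative, but they do not compare one coefficient with another. Whether monotonicity persists is a first test for two open problems.

The first is Haglund's conjecture (see \cite{yoo,ahw}), which would imply that $P_\lambda(z;q,q^k)$ is Schur positive, and hence has monotone coefficients, for all positive integers $k$. Special shapes were treated by Yoo \cite{yoo} and Bhattacharya \cite{bha}. For arbitrary shapes, Schur positivity is classical at $t=q$ and $t=0$, and it was recently established for the Jack parameter $\alpha=1/2$ by Anshelevich and Huang \cite{ans-hua}. The second problem is to extend the log-concavity of the Kostka numbers along root directions \cite{hmms}, which also implies monotonicity. Khare, Matherne and St.~Dizier \cite[Sec.~5]{kms} examined this for Jack and Macdonald polynomials in two-variable examples, and found that the parameters have to be restricted.

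In this paper we settle the monotonicity question for all $q,t\in(0,1)$: it holds for all shapes, straight or skew, if and only if $t\leq q$ (Theorem \ref{mono:thm}). This includes the region $q^2<t<q$, where Schur positivity is false. We do not prove Haglund's conjecture or log-concavity. The result follows from a Pieri formula for multiplication by a two-column Schur function. The Jacobi--Trudi identity gives its coefficients as differences of two sums, and we rewrite each difference as a sum of squares with weights of a known sign.

Several ingredients come from earlier work. The factorization \eqref{ee} below is a type $A$ form of the Pieri formulas for small weights of van Diejen and Emsiz \cite{die-ems}, and we use their technique of cancelling residues in pairs between neighboring terms. The functions $U_r$ occurring there belong to the commutative shuffle algebra of \cite{fhhsy}. The quantities that get squared are linear combinations of subset sums of the kind studied by Kajihara and Noumi \cite{kaj-nou}. The idea of exhibiting expansion coefficients of orthogonal polynomials as sums of squares goes back to Koornwinder's use of addition formulas \cite{koo}.

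Section \ref{sec2} collects the facts on Macdonald polynomials that we need. Section \ref{sec3} contains the sum of squares identity and the Pieri formula, and Section \ref{sec4} derives the monotonicity. The computations behind the identity are carried out in the appendix.

\section{Macdonald polynomials}\label{sec2}
All results in this section are from \cite[Ch.~VI]{mac}. Let $0<q,t<1$. We write $m_\lambda$, $e_\lambda$, $p_\lambda$ and $s_\lambda$ for the monomial, elementary, power sum and Schur symmetric functions in $z=(z_1,z_2,\ldots)$, and $\lambda'$ for the conjugate of $\lambda$. Partitions of the same size are ordered by dominance. The Macdonald inner product is
\[
\langle p_\lambda,p_\mu\rangle_{q,t}:=\langle p_\lambda,p_\mu\rangle\prod_{i:\,\lambda_i>0}\frac{1-q^{\lambda_i}}{1-t^{\lambda_i}},
\]
where $\langle\cdot,\cdot\rangle$ is the Hall inner product.

\begin{definition}[Macdonald Polynomials]
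The $P_\lambda=P_\lambda(z;q,t)$ form the unique orthogonal basis such that $P_\lambda-m_\lambda$ is a linear combination of the $m_\mu$ with $\mu<\lambda$. Let $Q_\lambda$ be the dual basis. The skew polynomials are defined by $\langle P_{\lambda/\nu},f\rangle_{q,t}=\langle P_\lambda,Q_\nu f\rangle_{q,t}$ for all symmetric functions $f$, and their monomial coefficients by
\[
P_{\lambda/\nu}=\sum_\mu K_{\lambda/\nu,\mu}(q,t)\,m_\mu .
\]
\end{definition}

One has $P_{\lambda/\emptyset}=P_\lambda$. The coefficients $K_{\lambda/\nu,\mu}(q,t)$ are nonnegative and continuous on $(0,1)^2$, by the tableau formula \cite[Ch.~VI, \S7]{mac}. The basis dual to $m_\mu$ is $Q_{(\mu_1)}Q_{(\mu_2)}\cdots$, and there is an algebra automorphism sending $Q_\lambda(z;q,t)$ to $P_{\lambda'}(z;t,q)$, and in particular $Q_{(r)}$ to $e_r$ \cite[Ch.~VI, \S5]{mac}. This gives the \emph{duality relation}
\begin{equation}\label{duality}
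e_\mu\,P_{\nu'}(z;t,q)=\sum_\lambda K_{\lambda/\nu,\mu}(q,t)\,P_{\lambda'}(z;t,q).
\end{equation}

We will use the notation $(y)_k:=\prod_{i=0}^{k-1}(1-yt^i)$, whose base is always $t$, and the rational functions
\begin{equation}\label{abc}
a(y):=\frac{1-ty}{1-y},\qquad b(y):=\frac{1-qy/t}{1-qy},\qquad c(y):=b(y/t).
\end{equation}
They satisfy
\begin{equation}\label{rel}
b(ty/q)=1/a(y),\qquad b(y/q)=t^{-1}a(1/y).
\end{equation}
Given a function $f$, variables $x_i$ and disjoint index sets $I,J$, we abbreviate
\[
f_{ij}:=f(x_i/x_j),\qquad f(I,J):=\prod_{i\in I,\,j\in J}f_{ij}.
\]

Let the number $n$ of variables be at least the size of all partitions involved. The principal specialization $\varpi_\nu:=P_\nu(1,t,\ldots,t^{n-1})$ is positive, and the polynomials $\tilde P_\nu:=P_\nu/\varpi_\nu$ satisfy Macdonald's Pieri rule \cite[Ch.~VI, \S6]{mac}
\begin{equation}\label{macpieri}
e_r\tilde P_\nu=t^{r(r-1)/2}\sum_{I}a(I,I^c)\,\tilde P_{\nu+\varepsilon_I},\qquad x_i=q^{\nu_i}t^{n-i}.
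\end{equation}
Here $\varepsilon_I=\sum_{i\in I}\varepsilon_i$ is a sum of unit vectors, and $I$ runs over the $r$-element subsets of $\{1,\ldots,n\}$ for which $\nu+\varepsilon_I$ is a partition. For all other $I$, the product $a(I,I^c)$ contains the factor $a(1/t)=0$.

We call $(q,t)$ \emph{generic} if $q^it^j\neq1$ for all $(i,j)\in\mathbb{Z}^2\setminus\{(0,0)\}$. The generic pairs are dense in $(0,1)^2$.

\section{The two-column Pieri formula}\label{sec3}
Let $M$ be a set of $m$ indices, with a variable $x_i$ for each $i\in M$. We put
\begin{equation}\label{U}
U_r:=\sum_{I\subset M,\,|I|=r}a(I,M\setminus I)\,b(I,M\setminus I),\qquad U_{-1}:=0.
\end{equation}
Fix an integer $r$ with $0\leq r\leq m/2$ and let $h:=m-2r$.

\begin{definition}[Splitting]
An \emph{$r$-splitting} of $M$ is a sequence $\pi=(I,K,L,J)$ of disjoint, possibly empty, blocks with union $M$ such that
\[
|I|=r-k,\qquad |K|=|L|=k,\qquad |J|=r+h-k
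\]
for some $0\leq k\leq r$. The set of $r$-splittings is denoted by $\Pi_r(M)$.
\end{definition}

To an $r$-splitting we attach the rational functions
\begin{subequations}
\begin{align}
W_\pi&:=t^{k^2}\,a(I,K\cup L\cup J)\,a(K,L\cup J)\,a(L,J)\,\frac{c(K,L)}{b(I,J)},\label{W}\\
G_\pi&:=\sum_{S\subset I}\gamma_{|S|,\,r-|S|}\;a(S,I\setminus S)\,b(S,J),\label{G}
\end{align}
where
\begin{equation}\label{gamma}
\gamma_{s,\ell}:=(-1)^\ell\,t^{-s\ell-\ell(\ell-1)/2}\,\frac{(t)_\ell}{(t^{h+2})_\ell}.
\end{equation}
\end{subequations}
All our results rest on the following identity.

\begin{theorem}[Sum of Squares]\label{sos:thm}
For generic $(q,t)$ and $0\leq r\leq m/2$, one has the identity of rational functions
\begin{equation}\label{sos}
U_r-U_{r-1}=\sum_{\pi\in\Pi_r(M)}W_\pi\,G_\pi^2 .
\end{equation}
\end{theorem}

\begin{proof}
Let $T_r$ denote the right-hand side. We fix $h$ and use induction on $r$. For $r=0$ both sides equal $1$. For $r\geq1$ the argument has three steps, which are proved in the appendix:
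\begin{itemize}
\item[(i)] On the torus $(\mathbb{C}^*)^m$, both sides have at most simple poles, located on the hyperplanes $x_j=qx_i$ (Proposition \ref{step1:prp}).
\item[(ii)] On such a hyperplane, the residues of the two sides are the same multiple of the two sides of \eqref{sos} for $M\setminus\{i,j\}$ and $r-1$ (Proposition \ref{step2:prp}).
\item[(iii)] The two sides agree at one point (Proposition \ref{step3:prp}).
\end{itemize}
By (i), (ii) and the induction hypothesis, $U_r-U_{r-1}-T_r$ is a Laurent polynomial. The functions $a$, $b$, $1/b$ and $c$ have finite limits at $0$ and $\infty$. So this Laurent polynomial stays bounded when any one variable tends to $0$ or $\infty$, the others being fixed in general position. It is therefore constant, and it vanishes by (iii).
\end{proof}

Now let $\mu$ be a partition with at most two columns. Given $\nu$, let $\Lambda(\mu,\nu)$ be the set of partitions $\lambda$ of size $|\mu|+|\nu|$ such that $\delta_i:=\lambda_i-\nu_i\in\{0,1,2\}$ for all $i$, and such that the number $d$ of indices with $\delta_i=2$ is at most $\mu'_2$. For such $\lambda$ we set
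\begin{equation}\label{data}
M:=\{i\mid\delta_i=1\},\qquad m:=|M|,\qquad r:=\mu'_2-d,\qquad x_i:=q^{\nu_i}t^{n-i},
\end{equation}
so that $m-2r=\mu'_1-\mu'_2\geq0$, and
\begin{equation}\label{V}
V_{\lambda/\nu}:=t^{d(d-1)+dm+m(m-1)/2}\,\frac{\varpi_\nu}{\varpi_\lambda}
\prod_{\substack{1\leq i,j\leq n\\ \delta_i>\delta_j}}a(x_i/x_j)
\prod_{\substack{1\leq i,j\leq n\\ \delta_i-\delta_j=2}}a(qx_i/x_j).
\end{equation}

\begin{theorem}[Pieri Formula]\label{pieri:thm}
For generic $(q,t)$ and partitions $\mu,\nu$ with $\mu_1\leq2$, one has
\begin{equation}\label{pieri}
s_\mu P_\nu=\sum_{\lambda\in\Lambda(\mu,\nu)}V_{\lambda/\nu}\Bigl(\sum_{\pi\in\Pi_r(M)}W_\pi G_\pi^2\Bigr)P_\lambda ,
\end{equation}
with $M$, $r$ and $x_i$ given by \eqref{data}.
\end{theorem}

\begin{proof}
For $i\neq j$ we have $x_i/x_j=q^ut^v$, where either $u\geq0$ and $v\geq1$, or $u\leq0$ and $v\leq-1$. By genericity this ratio differs from $1$, $1/q$ and $t/q$. Hence none of the denominators of $a_{ij}$, $b_{ij}$, $1/b_{ij}$, $c_{ij}$ vanishes, and \eqref{sos} can be evaluated term by term.

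We apply \eqref{macpieri} twice, first with $e_{\mu'_2}$ and then with $e_{\mu'_1}$. Only partitions $\lambda\in\Lambda(\mu,\nu)$ arise. Write $D:=\{i\mid\delta_i=2\}$ and $O:=\{i\leq n\mid\delta_i=0\}$. To reach $\lambda$, the first step must use the set $D\cup I$ and the second the set $D\cup J$, where $I\subset M$, $|I|=r$ and $J=M\setminus I$. Apart from the powers of $t$ in \eqref{macpieri}, the first step contributes $a(D\cup I,J\cup O)$. In the second step, $x_i$ has been replaced by $qx_i$ for $i\in D\cup I$, so the contribution is
\[
a(D,I)\,a(J,O)\prod_{i\in D,\,j\in O}a(qx_i/x_j)\prod_{i\in I,\,j\in J}a\bigl(x_j/(qx_i)\bigr).
\]
This is finite by genericity. We may thus sum over all $I$, since the first contribution vanishes when the intermediate shape is not a partition. By \eqref{rel} the last product equals $t^{r(m-r)}b(I,J)$. Moreover,
\[
\binom{d+r}{2}+\binom{d+m-r}{2}+r(m-r)=d(d-1)+dm+\binom{m}{2}.
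\]
It follows that
\begin{equation}\label{ee}
e_{\mu'_1}e_{\mu'_2}P_\nu=\sum_{\lambda\in\Lambda(\mu,\nu)}V_{\lambda/\nu}\,U_r\,P_\lambda .
\end{equation}
The expansion of $e_{\mu'_1+1}e_{\mu'_2-1}P_\nu$ is the same with $U_{r-1}$ in place of $U_r$ (here $e_{-1}=0$). Since $s_\mu=e_{\mu'_1}e_{\mu'_2}-e_{\mu'_1+1}e_{\mu'_2-1}$, Theorem \ref{sos:thm} gives \eqref{pieri}.
\end{proof}

The functions $G_\pi$ are alternating sums, but only their squares enter. The signs in \eqref{pieri} are therefore governed by the products $V_{\lambda/\nu}$ and $W_\pi$.

\begin{theorem}[Positivity]\label{pos:thm}
Let $0<q\leq t<1$ and $\mu_1\leq2$. Then the coefficient of $P_\lambda(z;q,t)$ in $s_\mu P_\nu(z;q,t)$ is nonnegative. If $q<t$, it is positive precisely when $\lambda\in\Lambda(\mu,\nu)$.
\end{theorem}

\begin{proof}
The coefficient is continuous on $(0,1)^2$. By Theorem \ref{pieri:thm} it vanishes identically if $\lambda\notin\Lambda(\mu,\nu)$. Let $\lambda\in\Lambda(\mu,\nu)$. By continuity it suffices to prove strict positivity for $q<t$.

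The function $a(y)$ is positive for $0<y<1$ and for $y>1/t$. In \eqref{V}, the arguments with $i<j$ are less than $1$. If $i>j$, then $\nu_j-\nu_i\geq\delta_i-\delta_j$ because $\lambda$ is a partition, so the arguments are at least $1/(qt)$. Hence $V_{\lambda/\nu}$ is positive and continuous on $(0,1)^2$.

Let $(q,t)$ be generic with $q<t$. We claim that $W_\pi\geq0$ for every $\pi$. Order the blocks as $I,K,L,J$. Suppose first that there are $j<i$ in $M$ with $\nu_j=\nu_i$ such that $i$ lies in an earlier block than $j$. Then also $\lambda_j=\lambda_i$, so the entire interval $[j,i]$ lies in $M$ and $\nu$ is constant on it. For some $l$ with $j\leq l<i$, the index $l+1$ lies in an earlier block than $l$. Thus $W_\pi$ contains the factor $a(x_{l+1}/x_l)=a(1/t)=0$.

In the remaining case, whenever $i$ lies in an earlier block than $j$, the ratio $y=x_i/x_j$ satisfies $y\leq t$ (if $i<j$) or $y\geq1/(qt)$ (if $i>j$). The five numbers
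\[
1-y,\qquad 1-ty,\qquad 1-qy,\qquad 1-qy/t,\qquad 1-qy/t^2
\]
are all positive in the first situation, because $q<t$, and all negative in the second. So $a(y)$, $b(y)$ and $c(y)$ are positive and $W_\pi>0$. This proves the claim.

Finally, let $\pi_0$ be the splitting with $I=\emptyset$ in which $K$ consists of the $r$ smallest elements of $M$ and $L$ of the next $r$. Then $G_{\pi_0}=\gamma_{0,r}\neq0$. For generic $q<t$, the coefficient of $P_\lambda$ is thus at least $V_{\lambda/\nu}W_{\pi_0}\gamma_{0,r}^2$. Only ratios $y\leq t$ occur in $W_{\pi_0}$, so this lower bound is positive and continuous on the region $0<q<t<1$. It therefore holds throughout that region.
\end{proof}

\section{Associated monotonicity}\label{sec4}
The duality relation \eqref{duality} interchanges $q$ and $t$, and turns Theorem \ref{pos:thm} into our main result.

\begin{theorem}[Monotonicity]\label{mono:thm}
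Let $0<t\leq q<1$. For every skew shape $\lambda/\nu$ and all partitions $\mu<\kappa$ of $|\lambda|-|\nu|$, one has
\begin{equation}\label{mono}
K_{\lambda/\nu,\mu}(q,t)\geq K_{\lambda/\nu,\kappa}(q,t).
\end{equation}
If $t<q$, the inequality is strict unless both sides vanish. If instead $0<q<t<1$, it fails for $\lambda/\nu=\kappa=(2)$ and $\mu=(1,1)$.
\end{theorem}

\begin{proof}
One can pass from $\mu$ to $\kappa$ through a chain of partitions in which each step adds some $\varepsilon_i-\varepsilon_j$ with $i<j$ \cite[Ch.~I, \S1]{mac}. As all coefficients are nonnegative, it suffices to treat the case $\kappa=\mu+\varepsilon_i-\varepsilon_j$.

Let $\sigma$ be the partition with two columns, of lengths $\mu_i$ and $\mu_j$, and let $\eta$ consist of the other parts of $\mu$. Then $e_\mu-e_\kappa=s_\sigma e_\eta$. We multiply this by $P_{\nu'}(z;t,q)$ and use \eqref{duality} to obtain
\begin{equation}\label{diff}
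K_{\lambda/\nu,\mu}(q,t)-K_{\lambda/\nu,\kappa}(q,t)=\sum_\xi K_{\xi/\nu,\eta}(q,t)\,C_\xi ,
\end{equation}
where $C_\xi$ is the coefficient of $P_{\lambda'}(z;t,q)$ in $s_\sigma P_{\xi'}(z;t,q)$. Since $t\leq q$, Theorem \ref{pos:thm} with $q$ and $t$ interchanged gives $C_\xi\geq0$. This proves \eqref{mono}.

Suppose that $t<q$ and $K_{\lambda/\nu,\mu}(q,t)\neq0$. Since $e_\mu=e_{\mu_i}e_{\mu_j}e_\eta$, there is a $\xi$ with $K_{\xi/\nu,\eta}(q,t)>0$ such that $P_{\lambda'}(z;t,q)$ occurs in $e_{\mu_i}e_{\mu_j}P_{\xi'}(z;t,q)$. By \eqref{macpieri} we then have $\lambda'\in\Lambda(\sigma,\xi')$. Hence $C_\xi>0$, and \eqref{diff} is positive.

The last assertion follows from $P_{(2)}=m_{(2)}+\frac{(1+q)(1-t)}{1-qt}\,m_{(1,1)}$, in which the coefficient of $m_{(1,1)}$ equals $1+\frac{q-t}{1-qt}$.
\end{proof}

\begin{corollary}[Unimodality]\label{uni:cor}
Let $0<t\leq q<1$. For every skew shape, the polynomial $P_{\lambda/\nu}(z_1,z_2;q,t)$ is a nonnegative combination of Schur polynomials. In any number of variables, for every exponent vector $\beta$ and all $i\neq j$, the coefficients of the monomials $z^{\beta+l(\varepsilon_i-\varepsilon_j)}$, $l\in\mathbb{Z}$, in $P_{\lambda/\nu}$ form a symmetric unimodal sequence.
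\end{corollary}

\begin{proof}
The sequence is symmetric because $P_{\lambda/\nu}$ is invariant under the exchange of $z_i$ and $z_j$. A step away from its center either produces a negative exponent or raises the sorted exponent vector in the dominance order. So the sequence is unimodal by Theorem \ref{mono:thm}. In two variables, the coefficient of $s_{(u,v)}$ is that of $z_1^uz_2^v$ minus that of $z_1^{u+1}z_2^{v-1}$, which is nonnegative.
\end{proof}

In this range of parameters, Schur positivity does not extend to three variables. Indeed, the Cauchy identity gives $Q_{(3)}=\sum_{|\mu|=3}s_\mu[(1-t)/(1-q)]\,s_\mu$ in plethystic notation. The coefficient of $s_{(1,1,1)}$ is thus
\[
\frac{(1-t)(q-t)(q^2-t)}{(1-q)(1-q^2)(1-q^3)},
\]
which is negative for $q^2<t<q$. By duality, Theorem \ref{pos:thm} does not extend to three columns either.

The skew Jack polynomial $P^{(\alpha)}_{\lambda/\nu}$ is the limit of $P_{\lambda/\nu}(z;t^\alpha,t)$ as $t\to1$ \cite[Ch.~VI, \S10]{mac}. We have $t\leq t^\alpha$ exactly when $\alpha\leq1$, while $P^{(\alpha)}_{(2)}=m_{(2)}+\frac{2}{1+\alpha}m_{(1,1)}$. This gives the following degeneration.

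\begin{corollary}[Jack Polynomials]
Let $\alpha>0$. The monomial coefficients of all skew Jack polynomials $P^{(\alpha)}_{\lambda/\nu}$ decrease weakly along the dominance order if and only if $\alpha\leq1$. In that case they also have the properties stated in Corollary \ref{uni:cor}.
\end{corollary}

\appendix
\section{The sum of squares identity: details}\label{app}
We now carry out the three steps in the proof of Theorem \ref{sos:thm}. Throughout, $(q,t)$ is generic, $r\geq1$ and $T_r=\sum_\pi W_\pi G_\pi^2$. On the torus $(\mathbb{C}^*)^m$, the individual terms can have poles only on the hyperplanes $x_j=x_i$, $x_j=qx_i/t$ and $x_j=qx_i$ with $i\neq j$. By genericity the five numbers $1$, $(q/t)^{\pm1}$, $q^{\pm1}$ are distinct, so no accidental coincidences occur among these hyperplanes.

\subsection{Step (i): Location of the poles}

\begin{proposition}\label{step1:prp}
The poles of $U_r$, $U_{r-1}$ and $T_r$ on the torus are at most simple and lie on the hyperplanes $x_j=qx_i$.
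\end{proposition}

\begin{proof}
A rational function that is symmetric in $x_i$ and $x_j$ cannot have a simple pole along $x_j=x_i$. This proves the statement for $U_r$ and $U_{r-1}$. The function $G_\pi$ is symmetric in the variables indexed by $I$. So its only poles are simple ones, along $x_j=qx_i$ with $i\in I$ and $j\in J$. There $W_\pi$ vanishes, so $W_\pi G_\pi^2$ has at most simple poles. As $T_r$ is symmetric, it is regular along $x_j=x_i$.

It remains to treat the hyperplane $x_j=qx_i/t$. The terms that can be singular there come in pairs
\[
\pi=(I\cup\{i\},K,L,J\cup\{j\}),\qquad \pi'=(I,K\cup\{i\},L\cup\{j\},J),
\]
where $I,K,L,J$ do not contain $i$ or $j$. The pole comes from $1/b_{ij}$ in $W_\pi$ and from $c_{ij}$ in $W_{\pi'}$. On the hyperplane, \eqref{rel} gives for $l\neq i,j$
\begin{equation}\label{hyp1}
b_{lj}=1/a_{li},\qquad b_{il}=1/a_{jl},\qquad c_{lj}=t^{-1}a_{il},\qquad c_{il}=t^{-1}a_{lj}.
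\end{equation}

In $G_\pi$ the terms with $i\in S$ vanish, since $b_{ij}=0$. A term with $S\subset I$ differs from the corresponding term of $G_{\pi'}$ by the factor $\prod_{l\in S}a_{li}b_{lj}=1$. Hence $G_\pi=G_{\pi'}$ on the hyperplane.

The following table lists the factors of the two weights that link an index $l\neq i,j$ with $i$ or $j$, together with their quotient according to \eqref{hyp1}.
\[
\begin{array}{c|c|c|c}
 & W_\pi & W_{\pi'} & \text{quotient}\\ \hline
l\in I & a_{lj}/b_{lj} & a_{li}a_{lj} & 1\\
l\in K & a_{il}a_{lj} & a_{lj}c_{lj} & t\\
l\in L & a_{il}a_{lj} & a_{il}c_{il} & t\\
l\in J & a_{il}/b_{il} & a_{il}a_{jl} & 1
\end{array}
\]
The pair $(i,j)$ itself contributes the quotient $1/(b_{ij}c_{ij})=(1-qy)/(1-qy/t^2)$ with $y=x_i/x_j$, which equals $-t$ at $y=t/q$. With $k=|K|$, the value of $W_\pi/W_{\pi'}$ on the hyperplane is therefore
\[
t^{k^2-(k+1)^2}\cdot t^{2k}\cdot(-t)=-1 .
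\]
So the residues of $W_\pi G_\pi^2$ and $W_{\pi'}G_{\pi'}^2$ cancel.
\end{proof}

\subsection{Step (ii): Recurrence for the residues}
Fix $i\neq j$ in $M$. If $F$ has at most a simple pole along $x_j=qx_i$, let $\operatorname{Res}F$ be the restriction of $F/(a_{ij}b_{ij})$ to this hyperplane. Since $a_{ij}b_{ij}$ has a simple pole there, $F$ is regular along the hyperplane if and only if $\operatorname{Res}F=0$. We write $U^-_s$ and $T^-_s$ for the functions attached to the index set $M^-:=M\setminus\{i,j\}$, and put $\Omega:=\prod_{l\in M^-}a_{il}b_{il}$.

\begin{proposition}\label{step2:prp}
One has $\operatorname{Res}U_s=\Omega\,U^-_{s-1}$ for $0\leq s\leq r$, and $\operatorname{Res}T_r=\Omega\,T^-_{r-1}$.
\end{proposition}

\begin{proof}
On the hyperplane, \eqref{rel} gives for $l\in M^-$
\begin{equation}\label{hyp2}
a_{lj}=t\,b_{il},\qquad b_{lj}=t^{-1}a_{il}.
\end{equation}
The singular terms of $U_s$ are those with $i\in I$ and $j\notin I$. In such a term, the factor linking $l\in M^-$ with $i$ or $j$ is $a_{lj}b_{lj}$ if $l\in I$, and $a_{il}b_{il}$ otherwise. The two agree by \eqref{hyp2}, which proves the first formula.

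The singular terms of $T_r$ are indexed by $\pi=(I\cup\{i\},K,L,J\cup\{j\})$, where $\pi^-=(I,K,L,J)$ runs over $\Pi_{r-1}(M^-)$. Both $h$ and $k$ are the same for $\pi$ and $\pi^-$. In $G_\pi$, only the subsets $S\cup\{i\}$ with $S\subset I$ contribute to the pole. Let $s=|S|$ and $\ell=r-1-s$. We have $\gamma_{s+1,\ell}=t^{-\ell}\gamma_{s,\ell}$, and \eqref{hyp2} gives
\[
\prod_{l\in I\setminus S}a_{il}\prod_{l\in S}b_{lj}=t^{-s}\prod_{l\in I}a_{il}.
\]
Hence, on the hyperplane,
\[
\frac{G_\pi}{b_{ij}}=t^{1-r}\,G_{\pi^-}\prod_{l\in I}a_{il}\prod_{l\in J}b_{il}.
\]
The column for $W_\pi$ in the table above, now evaluated with \eqref{hyp2}, gives
\[
\frac{b_{ij}}{a_{ij}}\,W_\pi=W_{\pi^-}\prod_{l\in I}\frac{t^2b_{il}}{a_{il}}\prod_{l\in K\cup L}t\,a_{il}b_{il}\prod_{l\in J}\frac{a_{il}}{b_{il}}.
\]
The total power of $t$ here is $2|I|+2k=2(r-1)$. Multiplying this by the square of the previous formula yields $\operatorname{Res}(W_\pi G_\pi^2)=\Omega\,W_{\pi^-}G_{\pi^-}^2$. The second formula follows on summing over $\pi^-$.
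\end{proof}

\subsection{Step (iii): Evaluation}

\begin{proposition}\label{step3:prp}
Let $M=\{1,\ldots,m\}$ and $p:=q/t$. At the point $x_i=t^{m-i}$, both $U_r-U_{r-1}$ and $T_r$ are equal to
\begin{equation}\label{value}
t^r(1-t^{h+1})\,\frac{(t)_m\,(p)_r\,(q)_{r+h}}{(q)_m\,(t)_r\,(t)_{r+h+1}}.
\end{equation}
\end{proposition}

\begin{proof}
By genericity no denominator vanishes at this point, whereas $a(x_{l+1}/x_l)=0$ for $1\leq l<m$. So only the initial interval $I$ contributes to \eqref{U}. Likewise, $W_\pi=0$ unless $I,K,L,J$ are consecutive intervals in this order, and then only the initial intervals $S$ of $I$ contribute to \eqref{G}.

Let $A$ and $B$ be intervals of lengths $u$ and $v$, with $A$ preceding $B$ and $g$ indices between them. By telescoping,
\begin{equation}\label{intervals}
b(A,B)=\frac{(qt^g)_u}{(qt^{g+v})_u},\qquad\text{and}\qquad a(A,B)=\frac{(t)_{u+v}}{(t)_u(t)_v}\quad\text{if }g=0.
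\end{equation}
The formula for $c(A,B)$ is that for $b(A,B)$ with $p$ in place of $q$. In particular,
\[
U_s=\frac{(t)_m\,(q)_s\,(q)_{m-s}}{(q)_m\,(t)_s\,(t)_{m-s}}.
\]
The value \eqref{value} for $U_r-U_{r-1}$ now follows from
\[
(1-qt^{r-1})(1-t^{r+h+1})-(1-t^r)(1-qt^{r+h})=t^r(1-p)(1-t^{h+1}).
\]

In $T_r$ one splitting remains for each $k=0,\ldots,r$. Put $\rho:=|I|=r-k$, so that $m=2\rho+2k+h$. By \eqref{intervals},
\begin{equation}\label{Wval}
W_\pi=t^{k^2}\,\frac{(t)_m}{(t)_\rho\,(t)_k^2\,(t)_{\rho+h}}\cdot\frac{(p)_k}{(pt^k)_k}\cdot\frac{(qt^{m-\rho})_\rho}{(qt^{2k})_\rho}.
\end{equation}
For the initial interval $S$ of length $\rho-l$ we have
\begin{align*}
a(S,I\setminus S)&=(-1)^l\,t^{\rho l-l(l-1)/2}\,\frac{(t^{-\rho})_l}{(t)_l},\qquad
b(S,J)=b(I,J)\,\frac{(qt^{m-\rho})_l}{(qt^{2k})_l},\\
\gamma_{\rho-l,\,k+l}&=(-1)^l\,t^{-\rho l+l(l+1)/2}\,\frac{(t^{k+1})_l}{(t^{h+k+2})_l}\,\gamma_{\rho,k}.
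\end{align*}
Therefore
\[
G_\pi=\gamma_{\rho,k}\,b(I,J)\sum_{l=0}^{\rho}\frac{(t^{-\rho})_l\,(qt^{m-\rho})_l\,(t^{k+1})_l}{(t)_l\,(qt^{2k})_l\,(t^{h+k+2})_l}\,t^l .
\]
The $q$-Pfaff--Saalsch\"utz summation \cite[Eq.~(1.7.2)]{gas-rah}, in base $t$, reads
\[
\sum_{l=0}^{\rho}\frac{(t^{-\rho})_l\,(y_1)_l\,(y_2)_l}{(t)_l\,(y_3)_l\,(y_1y_2t^{1-\rho}/y_3)_l}\,t^l
=\frac{(y_3/y_1)_\rho\,(y_3/y_2)_\rho}{(y_3)_\rho\,(y_3/(y_1y_2))_\rho}.
\]
We apply it with $y_1=qt^{m-\rho}$, $y_2=t^{k+1}$ and $y_3=qt^{2k}$, and use
\[
\frac{(t^{-h-\rho})_\rho}{(t^{-h-\rho-k-1})_\rho}=t^{(k+1)\rho}\,\frac{(t^{h+1})_\rho}{(t^{h+k+2})_\rho}.
\]
The result is
\begin{equation}\label{Gval}
G_\pi=(-1)^k\,t^{\rho-k(k-1)/2}\,\frac{(t)_k\,(t^{h+1})_\rho\,(pt^k)_\rho}{(t^{h+2})_r\,(qt^{m-\rho})_\rho}.
\end{equation}

To combine \eqref{Wval} and \eqref{Gval}, we substitute
\begin{gather*}
(pt^k)_\rho=\frac{(p)_r}{(p)_k},\qquad (pt^k)_k=\frac{(p)_{2k}}{(p)_k},\qquad \frac{(q)_{2k}}{(p)_{2k}}=\frac{1-pt^{2k}}{1-p},\\
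(qt^{2k})_\rho=\frac{(q)_{r+k}}{(q)_{2k}},\qquad (qt^{m-\rho})_\rho=\frac{(q)_m}{(q)_{r+h+k}}.
\end{gather*}
This gives
\[
W_\pi G_\pi^2=C\,(1-t^{h+1})\,t^{r-k}(1-pt^{2k})\,(t^{r-k+1})_h\,(pt^{r+k+1})_h,
\]
with a constant that does not depend on $k$,
\[
C:=\frac{t^r(1-t^{h+1})\,(t)_m\,(p)_r^2}{(1-p)\,(q)_m\,(t)_{r+h+1}^2}.
\]
Let $X_k:=(t^{r-k+1})_{h+1}(pt^{r+k})_{h+1}$. The identity
\begin{multline*}
(1-t^{r-k+h+1})(1-pt^{r+k})-(1-t^{r-k})(1-pt^{r+k+h+1})\\
=(1-t^{h+1})\,t^{r-k}(1-pt^{2k})
\end{multline*}
shows that $W_\pi G_\pi^2=C\,(X_k-X_{k+1})$. Since $X_{r+1}=0$, the sum over $k$ telescopes to
\[
T_r=CX_0=C\,\frac{(t)_{r+h+1}}{(t)_r}\cdot\frac{(1-p)\,(q)_{r+h}}{(p)_r},
\]
which is \eqref{value}.
\end{proof}

\end{document}
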